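# Bounded lattice paths, walks in alcoves, Steinberg characters, and reciprocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigler and Krattenthaler found that the numbers of up-down paths in a strip, continued to negative length, count alternating sequences up to sign. We determine how far this phenomenon extends, for arbitrary steps and for arbitrary root systems. Up to dilation, the only finite step sets with up- and down-steps that obey a reciprocity law in every strip allowing negative lengths are the two-step sets and the intervals $\{-p,\dots,p\}$ with $p$ odd. For walks in alcoves of affine Weyl groups, we prove a reciprocity law for every generalised Steinberg character, in every type. For any other irreducible character, the numbers at negative length exist and are all integers in only finitely many alcoves. Non-intersecting up-down paths are the case of the spin character, and the mechanism behind the law is an extension of the Galois symmetry of fusion rules.

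## 1. Introduction

If a counting sequence $(a_n)_{n\ge0}$ satisfies a linear recurrence with constant coefficients, then the recurrence also produces numbers $a_{-1},a_{-2},\dots$. Following Stanley [23] (see also [3]), one speaks of a *reciprocity law* if these numbers, up to sign, count something too.

Cigler and Krattenthaler [6] discovered such a law for paths with steps $(1,1)$ and $(1,-1)$ in a strip. At negative length one obtains bounded alternating sequences, and families of non-intersecting paths turn into alternating tableaux. Jang, Kim, Kim, Song and Song [16] then found a law for Motzkin paths. Hopkins and Zaimi [14] proved one for non-intersecting paths in periodic planar networks, by means of complementary minors. In their unweighted versions, these laws have a common form. The objects of length $n$ are counted by the entries of $T^n$ for a transfer matrix $T$, and

$$|T^{-n}(r,s)|=B^n(r,s)\qquad\text{for all } n\ge0 \text{ and all } r,s, \tag{1.1}$$

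where $B$ is another matrix of non-negative integers. We take (1.1) as our definition; Section 2 restates it in terms of signs.

These results give sufficient conditions. They do not say which path models have a reciprocity law, or whether there are such laws for walks in higher dimensions that are not families of non-intersecting paths. The authors of [6] liken their first identity to the tip of an iceberg, and suspect a second iceberg behind the Motzkin paths. The purpose of this article is to determine the full extent of the phenomenon in the two standard settings for bounded paths.

The first setting is that of paths in a strip with steps $(1,j)$, where $j$ runs through an arbitrary finite multiset $S$. We assume that $S$ has elements of both signs and greatest common divisor $1$. Our first main result, Theorem 4, says that a reciprocity law holds in every strip that allows negative lengths if and only if

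$$S=\{-p,q\}\qquad\text{or}\qquad S=\{-p,-p+1,\dots,p\}\ \text{ with $p$ odd}. \tag{1.2}$$

So there are exactly two families, whose smallest members are Dyck paths and Motzkin paths. For instance, $\{-3,\dots,3\}$ qualifies and $\{-2,\dots,2\}$ does not. The laws themselves are derived in Section 3, and the classification is proved in Section 4.

The second setting is that of walks in an alcove of an affine Weyl group. The steps are the weights of an irreducible character, and the reflection principle governs the behaviour at the walls. In Section 5 we prove a reciprocity law for all *generalised Steinberg characters*, that is, the characters of the form

$$\prod_{\alpha>0}\frac{e^{m_\alpha\alpha/2}-e^{-m_\alpha\alpha/2}}{e^{\alpha/2}-e^{-\alpha/2}}, \tag{1.3}$$

where the vectors $m_\alpha\alpha$ form a root system again; see Theorem 9. Walks of negative length are then walks in an alcove of this second root system. In rank one, the law exchanges the number of steps with its inverse modulo twice the width (Corollary 10). Non-intersecting up-down paths correspond to the passage from $B_k$ to $C_k$. The congruence conditions on the bound in [6, 16] both say that the size of the alcove is prime to the $m_\alpha$.

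Section 6 contains the converse, Theorem 11. If the numbers of walks of negative length are merely *integers*, in infinitely many alcoves, then the character is of the form (1.3). Section 7 collects some consequences and open questions.

## 2. Reciprocity laws and signs

Let $T$ be a square matrix of non-negative integers. By the Cayley–Hamilton theorem, the sequences $(T^n(r,s))_{n\ge0}$ can all be continued backwards precisely when $T$ is invertible, and the continuations are then $T^{-n}(r,s)$. We say that $T$ *obeys a reciprocity law* if it is invertible and (1.1) holds for a matrix $B$ of non-negative integers. In that case $B=|T^{-1}|$, taken entrywise, and $\det T=\pm1$.

The following lemma shows that our definition covers every combinatorial interpretation whose sign has the usual product form, whatever the objects counted. Inverses with such sign patterns were studied for graphs by Godsil [12].

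**Lemma 1.** *Let $\det T=\pm1$. If there are complex numbers $\eta,\varepsilon_r$ of modulus $1$ with*

$$T^{-1}(r,s)=\eta\,\varepsilon_r\varepsilon_s^{-1}\,|T^{-1}(r,s)|\qquad\text{for all } r,s, \tag{2.1}$$

*then $T$ obeys a reciprocity law, and $T^{-n}(r,s)=\eta^n\varepsilon_r\varepsilon_s^{-1}B^n(r,s)$. If $T$ is irreducible, the converse holds.*

*Proof.* The first assertion follows by taking powers. For the converse, $T$ is a polynomial in $T^{-1}$, so $B$ is irreducible. By (1.1), $T^{-1}$ and $B$ have the same spectral radius. Wielandt's theorem [15, Theorem 8.4.5] says that a matrix $G$ for which $|G|$ is irreducible and has the same spectral radius as $G$ is of the form $\eta E|G|E^{-1}$, with $|\eta|=1$ and $E$ diagonal and unitary. This is (2.1). ∎

## 3. Bounded paths of negative length: two families

In this section we prove reciprocity laws for the step sets (1.2), and for some asymmetric intervals.

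We begin with notation, which stays in force in Section 4. Intervals are intervals of integers. Let $S$ be a finite multiset of integers with smallest element $-p<0$, largest element $q>0$, and greatest common divisor $1$. (A common divisor would only split the strip into independent strips.) Let $c_j$ be the multiplicity of $j$ in $S$, and put

$$d=p+q,\qquad P(z)=\sum_jc_jz^{j+p}=\sum_{t=0}^dP_tz^t,\qquad T_k=(c_{j-i})_{1\le i,j\le k}.$$

Then $T_k^n(r,s)$ counts the paths from $(0,r)$ to $(n,s)$ whose heights stay in $[1,k]$. We call $k$ *admissible* if $T_k$ is invertible.

The matrix $T_k$ is irreducible for $k\ge d$. Indeed, write $s-r$ as a sum of steps. While steps of both signs remain, use a positive one at heights $\le p$ and a negative one at heights $>p$. The remaining steps lead monotonically to $s$.

For two steps, the alternating pattern of [6] is replaced by a pattern of period $d$. These paths form a planar network, so the existence of a law is also within the scope of the method of [14].

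**Theorem 2.** *Let $S=\{-p,q\}$. Then $k$ is admissible if and only if $k=dm$ for an integer $m$, and in that case $T_k$ obeys a reciprocity law.*

*Explicitly, write $(r,x)$ for the height $r+d(x-1)$, where $r\in[1,d]$. Given $r_0$, define $r_t\in[1,d]$ by $r_t\equiv r_0-tq \pmod d$. Then $T_k^{-n}((r_0,x_0),(r,x_n))$ vanishes unless $r=r_n$. If $r=r_n$, it is $(-1)^{x_0+x_n}$ times the number of sequences $x_0,x_1,\dots,x_n$ in $[1,m]$ with*

$$x_{t-1}\ge x_t\ \text{ if } r_t\le p,\qquad x_{t-1}\le x_t\ \text{ if } r_t>p .$$

*Proof.* Both steps lead from the residue class $r$ to the class $r+q$ modulo $d$. Since $q$ is prime to $d$, invertibility forces all classes to have the same size $m$. From $(r,x)$ one reaches the second coordinates $x,x-1$ if $r\le p$, and $x,x+1$ if $r>p$. The inverse of the corresponding bidiagonal block has the entries $(-1)^{x-y}$ at the positions $(x,y)$ with $x\ge y$, respectively $x\le y$, and zeros elsewhere. Multiplying these inverses gives the result. ∎

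For intervals, put $a=d+1$, and let $\bar x\in[-p,q]$ be the residue of $x$ modulo $a$. We write $\mathbf 1(\cdot)$ for the truth value of a statement.

**Theorem 3.** *Let $S=[-p,q]$ with $p$ and $q$ odd. Then $k$ is admissible if and only if $k\equiv0$ or $1\pmod a$. If $k\equiv0$, then $T_k$ obeys a reciprocity law. If $k\equiv1$ and $k>1$, then it does so if and only if $p=q$.*

*Proof.* Fix $j\in[1,k]$ and put $y=j+q$. We solve $\sum_tT_k(i,t)f(t)=\mathbf 1(i=j)$. Extend $f$ by zero and let $F(x)=\sum_{i\le x}f(i)$. The system becomes

$$F(i+q)-F(i+q-a)=\mathbf 1(i=j)\qquad(1\le i\le k),$$

where $F=0$ on $[-p,0]$ and $F$ equals a constant $C$ on $[k,k+q]$.

If these two intervals miss a residue class modulo $a$, then the indicator function of that class is a non-zero solution of the homogeneous system. They cover all classes exactly when $k\equiv0$ or $1$. They then share a single class $\ell$, namely $\ell=0$, respectively $\ell=-p$.

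In these two cases, put

$$\kappa=1,\ X=\{y,y+a,\dots\}\quad\text{if }\bar y\le0;\qquad \kappa=-1,\ X=\{y-a,y-2a,\dots\}\quad\text{if }\bar y>0 .$$

Then $C=\mathbf 1(\bar y=\ell)$ and $F(x)=C\,\mathbf 1(\bar x>0)+\kappa\mathbf 1(x\in X)$ solve the system. Hence $k$ is admissible, and

$$T_k^{-1}(i,j)=\mathbf 1(\bar y=\ell)\big(\mathbf 1(\bar\imath=1)-\mathbf 1(\bar\imath=-p)\big)+\kappa\big(\mathbf 1(i\in X)-\mathbf 1(i-1\in X)\big). \tag{3.1}$$

Define $\varepsilon_i=(-1)^t$, where $t\in[0,a-1]$ and $t\equiv i-\ell-1$. As $a$ is odd, $\varepsilon_{i+1}=-\varepsilon_i$ unless $\bar\imath=\ell$, in which case both equal $1$. As $q$ is odd, $\varepsilon_y=\varepsilon_j$ if $y\equiv\ell+1,\dots,\ell+q$, and $\varepsilon_y=-\varepsilon_j$ otherwise.

Suppose that $\bar y\ne\ell$. By (3.1), every non-zero number $\varepsilon_i\varepsilon_jT_k^{-1}(i,j)$ equals $\kappa\varepsilon_y\varepsilon_j$. This is always $-1$ if $\ell=0$. It is always $+1$ if $\ell=-p$ and $p=q$.

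Suppose that $\bar y=\ell$, so that $\varepsilon_j=-1$. If $\ell=0$, the entries of column $j$ are non-negative for $\bar\imath=0,1$, negative for $\bar\imath=-p$, and zero otherwise. If $\ell=-p$, they are non-positive for $\bar\imath=-p,1-p$, positive for $\bar\imath=1$, and zero otherwise. The non-zero numbers $\varepsilon_i\varepsilon_jT_k^{-1}(i,j)$ are therefore again $-1$, respectively $+1$. Lemma 1 now gives the asserted laws.

Finally let $k\equiv1$, $k>1$ and $p\ne q$, and suppose that (2.1) holds with numbers $\varepsilon'_i$. For each $x\in[1,k-1]$ with $\bar x\neq\ell$, some column of (3.1) has entries of opposite signs in rows $x$ and $x+1$. Moreover, the first column has entries $1$ in rows $1,1+a,\dots,k$. Thus $\varepsilon'$ is a multiple of $\varepsilon$, and $\kappa\varepsilon_y\varepsilon_j$ must be the same for all $\bar y\ne\ell$. But it is $+1$ for $\bar y=1-p$, whereas it is $-1$ for $\bar y=1$ if $q>p$, and for $\bar y=0$ if $q<p$. ∎

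*Remark.* For $a\mid k$, formula (3.1) shows that $(-1)^n\varepsilon_r\varepsilon_sT_k^{-n}(r,s)$ counts the sequences $r=i_0,i_1,\dots,i_n=s$ in $[1,k]$ in which any two successive terms $i,j$ satisfy one of the following conditions, with $y=j+q$:

- $\bar y<0$ and $i\in\{y,y+1,y+a,y+a+1,\dots\}$;
- $\bar y>0$ and $i\in\{y-a,y-a+1,y-2a,y-2a+1,\dots\}$;
- $\bar y=0$, and either $\bar\imath=-p$ or $i\in\{y,y+a,\dots\}\cup\{y-a+1,y-2a+1,\dots\}$.

## 4. A first classification theorem

The main result of this section says that the preceding examples are the only ones.

**Theorem 4.** *The following are equivalent.*

1. *$T_k$ obeys a reciprocity law for every sufficiently large admissible $k$.*
2. *$T_k$ obeys a reciprocity law for every admissible $k$.*
3. *$S=\{-p,q\}$, or $S=[-p,p]$ with $p$ odd, all multiplicities being $1$.*

We deduce it from a version with weaker hypotheses, which admits the asymmetric intervals too.

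**Theorem 5.** *Suppose that the determinants $\det T_k$ are bounded. Then $T_k$ obeys a reciprocity law for all multiples $k$ of some positive integer if and only if $S=\{-p,q\}$, or $S=[-p,q]$ with $p$ and $q$ odd.*

The proof has three stages. Bounded determinants force $P(z)$ to divide some $z^L-1$ (Lemma 6). The numbers $\varepsilon_i$ in (2.1) then form a geometric progression on a long interval (Lemmas 7 and 8). This yields a divisor of some $1+z^K$ with non-negative integer coefficients, and such a divisor has at most two terms.

**Lemma 6.** *If the determinants $\det T_k$ are bounded, then $P(z)$ divides $z^L-1$ in $\mathbb Z[z]$ for some $L\geq1$.*

*Proof.* Put $D_k(t)=\det(P_{t+j-i})_{1\le i,j\le k}$, so that $\det T_k=D_k(p)$. Write $P(z)=P_0\prod_{i=1}^d(1+x_iz)$ and $\sum_{n\ge0}h_nz^n=\prod_i(1-x_iz)^{-1}$. Extend $(h_n)$ to all integers by its recurrence of order $d$; then $h_n=0$ for $-d<n<0$. The two Jacobi–Trudi formulae for a rectangular Schur function give

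$$D_k(1)=P_0^kh_k,\qquad D_k(p)=P_0^k\det(h_{k+j-i})_{1\le i,j\le p}. \tag{4.1}$$

The last expression is defined for all $k\in\mathbb Z$, and it satisfies a linear recurrence that can be run in both directions. It takes finitely many values for $k\ge0$, so it is periodic on $\mathbb Z$. It equals $1$ for $k=0$. It vanishes for $-d<k<0$, because any row $i$ with $k+p<i\le k+d$ is zero. Thus, for a period $L>d$,

$$D_L(p)=1,\qquad D_k(p)=0\quad\text{for }L-d<k<L.$$

By Padé's block theorem [13, Section 3], the zeros of the array $(D_k(t))_{k,t\ge0}$ occur in square blocks bordered by non-zero entries. The block containing the above $d-1$ zeros meets neither $t=0$ nor $t=d$, since $D_k(0)=P_0^k$ and $D_k(d)=P_d^k$. It must therefore occupy $1\le t\le d-1$ and $L-d<k<L$. In particular, $h_k=0$ for these $k$.

It follows that $h_{n+L}=h_Lh_n$ for $d$ consecutive values of $n$, and hence for all $n$. So $\prod_i(1-x_iz)$ divides $1-h_Lz^L$, and $|h_L|^d=(P_d/P_0)^L$. By (4.1), we also have $1=D_L(p)=P_0^Lh_L^p$. Together these give $P_0^qP_d^p=1$. Therefore $P_0=P_d=1$ and $h_L=\pm1$, and $P(z)$ divides $z^{2L}-1$. ∎

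From now on suppose that $P(z)$ divides $z^L-1$. Since $P(1)\ne0$, the polynomial $P$ is palindromic, with $P_0=P_d=1$. Let $\mathcal U$ be the space of real sequences $f$ on $\mathbb Z$ with $\sum_jc_jf(i+j)=0$ for all $i$. Its elements have period $L$, and they are freely determined by their values on $[1-p,q]$.

Let $g\in\mathcal U$ be given by $g(n)=0$ for $-p<n<q$ and $g(q)=1$. Then

$$g(-p)=-1,\qquad \sum_{n\ge0}g(q+n)z^n=\frac1{P(z)}. \tag{4.2}$$

For each $j\in\mathbb Z$ there is a unique decomposition

$$g(i-j)=v_j(i)-u_j(i),$$

where $u_j\in\mathcal U$ vanishes on $[1-p,0]$ and $v_j\in\mathcal U$ vanishes on $[1,q]$. The first half of the next lemma is an instance of the classical inversion of band matrices through their recurrence (see e.g. [8]).

**Lemma 7.** *Every multiple $k$ of $L$ is admissible. If $T_k$ obeys a reciprocity law for one such $k\ge4L$, then there are a number $\eta$ and an $L$-periodic sequence $(\varepsilon_i)_{i\in\mathbb Z}$, all of modulus $1$, such that*

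$$u_j(i),\ v_j(i)\in\eta\,\varepsilon_i\varepsilon_j^{-1}\,\mathbb R_{\ge0}\qquad\text{for all } i,j\in\mathbb Z. \tag{4.3}$$

*Proof.* Let $j\in[1,k]$. Put $f(i)=u_j(i)$ for $i<j+q$ and $f(i)=v_j(i)$ for $i>j-p$; the definitions agree where they overlap. Since $f(j+q)=u_j(j+q)+1$, we have $\sum_tc_tf(i+t)=\mathbf 1(i=j)$. Also, $f$ vanishes on $[1-p,0]$ and on $[k+1,k+q]$. Hence $T_k$ is invertible, and

$$T_k^{-1}(i,j)=u_j(i)\quad(i\le j),\qquad T_k^{-1}(i,j)=v_j(i)\quad(i\ge j).$$

Both expressions have period $L$ in $i$ and in $j$.

Now take $\eta$ and $\varepsilon_1,\dots,\varepsilon_k$ from Lemma 1, and let $L<i\le2L$. For some $j$, one of $u_j(i)$ and $v_j(i)$ is non-zero. Accordingly, choose this $j$ in $[3L+1,4L]$ or in $[1,L]$. Then $T_k^{-1}(i,j)=T_k^{-1}(i+L,j)\ne0$, so $\varepsilon_i=\varepsilon_{i+L}$.

Replace $\varepsilon$ by the periodic extension of its restriction to $[L+1,3L]$. Any two residue classes have representatives in this interval in either order, which proves (4.3). ∎

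A word $w_1w_2\cdots w_n$ has *period* $m$ if $w_t=w_{t+m}$ whenever both letters exist. By the theorem of Fine and Wilf [9], a word with periods $m,m'$ and length at least $m+m'-\gcd(m,m')$ has period $\gcd(m,m')$.

**Lemma 8.** *Assume (4.3), and put $\delta_i=\varepsilon_{i+1}/\varepsilon_i$ and $\omega=-\delta_0$. If $g(n)\ne0$, then $\delta_i=\omega$ for all $i\in[1-p-n,\,q-1-n]$.*

*Proof.* We have $v_j(s)=g(s-j)$ for $s\in[1-p,0]$ and $u_j(s)=-g(s-j)$ for $s\in[1,q]$. So, whenever $g(n)\ne0$, condition (4.3) gives

$$\varepsilon_{s-n}=\begin{cases}\ \ \,\eta\operatorname{sgn}(g(n))\,\varepsilon_s,& s\in[1-p,0],\\ -\eta\operatorname{sgn}(g(n))\,\varepsilon_s,& s\in[1,q].\end{cases} \tag{4.4}$$

Consequently, the word $w$ with letters $w_t=\delta_{t-p-n}$, $1\le t\le d-1$, is the same for all such $n$. Indeed, $w_p=\omega$, and $w_{s+p}=\delta_s$ for $s\ne0$. We must show that $w$ is constant.

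The choice $n=-p$ gives $w_{s+p}=\delta_s=w_s$ for $1\le s\le q-1$. The choice $n=q$ gives $w_{s+p}=\delta_s=w_{s+d}$ for $1-p\le s\le-1$. Thus $w$ has periods $p$ and $q$. Its length is $p+q-1$, so it has period $\gcd(p,q)$.

Let $m$ be the least divisor of $\gcd(p,q)$ that is a period of $w$, and suppose that $m>1$. Since the steps are coprime, $P$ has a term whose exponent is not divisible by $m$. Let $m'$ be the least such exponent. As $P$ is palindromic and $m\mid d$, we have $m'\le d/2$. By (4.2), $g(q+m')=-P_{m'}\ne0$.

Comparing $n=q$ with $n=q+m'$ shows that $w$ has period $m'$. Since also $m\le d/2$, it has period $\gcd(m,m')<m$. This is a contradiction. ∎

*Proof of Theorem 5.* Sufficiency follows from Theorems 2 and 3. For necessity, Lemmas 6 and 7 allow us to assume (4.3).

Let $K$ be the least positive integer such that $g(n)=0$ for $K-p<n<K+q$. Then $d\le K\le L$. The shift of $g$ by $K$ is a multiple $\theta g$ of $g$, and periodicity forces $\theta=\pm1$. In particular, $g(K-p)=-\theta$.

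By the minimality of $K$, successive points $n\in[q,K-p]$ with $g(n)\ne0$ differ by at most $d-1$. The corresponding intervals in Lemma 8 therefore cover $[1-K,-1]$, and

$$\varepsilon_i=\omega^i\varepsilon_0\qquad\text{for } i\in[1-K,0]. \tag{4.5}$$

We now use (4.4) with $s=0$. For $n=q$ it gives $\eta=\omega^{-q}$. For the other points $n$ just mentioned, it then gives $\operatorname{sgn}g(n)=\omega^{q-n}$. For $n=-p$ it gives $-\eta=\delta_0\delta_1\cdots\delta_{p-1}=-\omega^p$. Hence $\omega^d=1$.

Put $H(z)=\sum_{n=0}^{K-d}g(q+n)z^n$. By (4.2), $P(z)H(z)=1-\theta z^K$. We have just shown that $H_+(z)=H(\omega z)$ has the non-negative integer coefficients $|g(q+n)|$. Both $H_+(z)$ and $P(\omega z)$ are monic, so

$$P(\omega z)\,H_+(z)=1+z^K .$$

Division by $H_+$ shows that $P(\omega z)$ has integer coefficients. Setting $z=1$, we conclude that $H_+(1)$ divides $2$.

If $H_+(1)=1$, then $P(z)=1+z^d$ and $S=\{-p,q\}$.

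Otherwise $H(z)=1\pm z^e$, where $e=K-d>0$. Since $P\equiv1/H \pmod{z^K}$ and $P$ has non-negative coefficients, the sign is a minus. Thus $e\mid d$, and

$$P(z)=1+z^e+\dots+z^d,\qquad g(n)=\mathbf 1(n\equiv q)-\mathbf 1(n\equiv q+e),$$

with congruences modulo $K$. Moreover $\omega^e=-1$, so $d/e$ is even.

It remains to show that $e=1$ and that $q$ is odd. Fix $i\in[q+1,q+e]$, and let $b$ be the number of integers in $[1,q]$ that are congruent to $i$ modulo $e$. Every $f\in\mathcal U$ satisfies $f(i)=-\sum_{t=1}^{d/e}f(i-te)$, and the arguments on the right lie in $[1-p,q]$.

Put $b'=b$ if $b>0$, and $b'=d/e$ if $b=0$. Then $u_j(i)$ in the first case, and $-v_j(i)$ in the second, equals

$$\sum_{t=1}^{b'}g(i-te-j)=\mathbf 1(j\equiv j_1)-\mathbf 1(j\equiv j_1-b'e),\qquad j_1=i-e-q .$$

So (4.3) implies $\varepsilon_{j_1-b'e}=-\varepsilon_{j_1}$. Both indices lie in $[1-K,0]$, and (4.5) shows that $b'$ is odd. Since $d/e$ is even, this means that $b$ is odd.

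Hence every residue class modulo $e$ meets $[1,q]$ in an odd number of points. These numbers differ by at most one, so they are equal, and $e\mid q$. Then $e$ divides every step, so $e=1$. Finally, $q=b$ is odd and $d$ is even, so $p$ is odd as well. ∎

*Proof of Theorem 4.* Theorems 2 and 3 show that (3) implies (2), which implies (1). If (1) holds, then $\det T_k\in\{0,\pm1\}$ for large $k$. By Lemmas 6 and 7, all multiples of some $L$ are admissible, so Theorem 5 applies. Theorem 3 excludes the intervals with $p\ne q$. ∎

## 5. A reciprocity theorem for walks in alcoves

We turn to higher dimensions. The main result of this section is Theorem 9, a reciprocity law for every root system.

Let $R$ be an irreducible reduced root system with Weyl group $W$, root lattice $Q$, weight lattice $\Lambda$ and simple roots $\alpha_i$. Let $\rho$ be the half-sum of the positive roots, and let $D\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. For $x\in\Lambda$ and a dominant weight $\lambda$, put

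$$A_x=\sum_{w\in W}\operatorname{sgn}(w)e^{wx},\qquad \chi_\lambda=\frac{A_{\lambda+\rho}}{A_\rho}=\sum_\gamma c_\gamma e^\gamma .$$

The *alcove* of size $N$ is

$$\mathcal A_N=\{x\in\Lambda:\ 0<\langle x,\alpha^\vee\rangle<N\text{ for all }\alpha>0\}.$$

Walks in $\mathcal A_N$ with steps from $\chi_\lambda$ have the transfer matrix given by the reflection principle,

$$T_{\lambda,N}(x,y)=\sum_{w\in W\ltimes NQ}\operatorname{sgn}(w)\,c_{w(y)-x}\qquad(x,y\in\mathcal A_N). \tag{5.1}$$

*Throughout Sections 5 and 6 we assume that $\gcd(N,D)=1$ and $\lambda+\rho\in\mathcal A_N$.* Under these assumptions the numbers (5.1) are non-negative. Indeed, by the quantum Racah formula ([1], [22, Lemma 1 and Section 5]), they are the fusion coefficients of the quantum group of $R$ at a root of unity whose square has order $N$.

If $\lambda$ is minuscule, then $T_{\lambda,N}(x,y)=c_{y-x}$, and we obtain the walks of Gessel and Zeilberger [11]. In type $A$, the numbers (5.1) are Gromov–Witten invariants of Grassmannians, and they are counted by puzzles [5].

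Fix a positive integer $a$. Either put $m_\alpha=a$ for all roots, or put $m_\alpha=Da$ for short roots and $m_\alpha=a$ for long roots. Then

$$R'=\{m_\alpha\alpha:\alpha\in R\}$$

is a root system with the same Weyl group, similar to $R$ or to its dual. We mark all objects belonging to $R'$ by a prime. Its simple roots and fundamental weights are those of $R$ multiplied by the numbers $m_{\alpha_i}$.

We call $\lambda=\rho'-\rho$ a *Steinberg weight*. By Weyl's denominator formula, its character $A_{\rho'}/A_\rho$ is the product (1.3).

**Theorem 9.** *Let $\lambda=\rho'-\rho$ be a Steinberg weight, and let $N$ be prime to all $m_\alpha$. There are a bijection $x\mapsto x^*$ from $\mathcal A_N$ to $\mathcal A'_N$, signs $\varepsilon(x)$ and $\eta$, and a weight $\mu$ with $\mu+\rho'\in\mathcal A'_N$, such that*

$$T_{\lambda,N}^{-n}(x,y)=\eta^n\,\varepsilon(x)\,\varepsilon(y)\,(T'_{\mu,N})^n(x^*,y^*) \tag{5.2}$$

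*for all $n\geq 0$ and all $x,y\in\mathcal A_N$. In particular, $T_{\lambda,N}$ obeys a reciprocity law.*

*Proof.* We work in the group ring of the finite group $\Gamma=\Lambda/NQ$. There $A_{wx}=\operatorname{sgn}(w)A_x$ for all $w\in W\ltimes NQ$, and $A_x=0$ if $x$ lies on a reflecting hyperplane. The closed alcove is a fundamental domain, and its interior points have trivial stabilisers. Hence the $A_x$ with $x\in\mathcal A_N$ form a basis of the span $M$ of all $A_x$. By the $W$-invariance of $\chi_\lambda$,

$$\chi_\lambda A_x=\sum_\gamma c_\gamma A_{x+\gamma}=\sum_{y\in\mathcal A_N}T_{\lambda,N}(x,y)A_y . \tag{5.3}$$

This holds for every dominant weight, and likewise for $R'$ in the group ring of $\Gamma'=\Lambda'/NQ'$.

Write $\Gamma=\Gamma_1\times\Gamma_2$, where $\Gamma_1$ is the product of the Sylow subgroups for the primes dividing $N$. Since $Q/NQ\subseteq\Gamma_1$, the group $\Gamma_2$ is the part of $\Lambda/Q$ of order prime to $N$, and $W$ acts trivially on it. Decompose $\Gamma'$ in the same way.

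The indices $[\Lambda:\Lambda']=[Q:Q']=\prod_im_{\alpha_i}$ are prime to $N$. So the map $\iota:\Gamma'\to\Gamma$ induced by inclusion restricts to an isomorphism $\Gamma'_1\to\Gamma_1$. The Cartan matrices of $R$ and $R'$ are equal or transposed, so $\Gamma'_2\cong\Gamma_2$. Choose any isomorphism between these two groups. Together with $\iota$ on $\Gamma'_1$, it defines a $W$-equivariant isomorphism

$$\psi:\Gamma'\to\Gamma\qquad\text{with}\qquad\psi(x)-\iota(x)\in\Gamma_2\ \text{ for all } x.$$

We extend $\psi$ to the group rings. Since $\psi(A'_x)=A_{\psi(x)}$, it maps the basis of $M'$ to the basis of $M$, up to signs. This defines $x^*$ and $\varepsilon(x)$ through

$$A_x=\varepsilon(x)\,\psi(A'_{x^*}). \tag{5.4}$$

Put $\tau=\psi(\rho')-\iota(\rho')$. This element is fixed by $W$, so $A_{\rho+\tau}=e^\tau A_\rho\ne0$. Hence there are a sign $\eta$ and a point $\mu+\rho'\in\mathcal A'_N$ with

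$$e^\tau A_\rho=\eta\,\psi(A'_{\mu+\rho'})=\eta\,\psi(\chi'_\mu)\,\psi(A'_{\rho'}).$$

Multiply by $\chi_\lambda$. Because $\lambda$ is a Steinberg weight, the left-hand side becomes $e^\tau A_{\rho'}=\psi(A'_{\rho'})$. Thus multiplication by $\eta\chi_\lambda\psi(\chi'_\mu)$ fixes $\psi(A'_{\rho'})$.

Every basis element of $M$ is a multiple of $\psi(A'_{\rho'})$, because $A'_y=\chi'_{y-\rho'}A'_{\rho'}$. So $\eta\psi(\chi'_\mu)$ acts on $M$ as the inverse of $\chi_\lambda$. By (5.3) and (5.4), this is (5.2) for $n=1$, and the general case follows by taking powers. ∎

*Remark.* Suppose that $m_\alpha=a$ is constant and that $ab\equiv1$ modulo $N|\Lambda/Q|$. Identify $R'$ with $R$ by scaling. We may then take $\psi$ to be multiplication by $a$. The point $x^*$ is obtained by reflecting $bx$ into the alcove, and $\varepsilon(x)$ is the sign of the group element that does this. Furthermore $\mu+\rho=\rho^*$ and $\eta=\varepsilon(\rho)$.

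This signed permutation is the *Galois symmetry* of fusion rules, known from conformal field theory [7, 10]. The proof above shows that it inverts Steinberg characters. It also extends the symmetry to multipliers that are not constant, or not prime to $|\Lambda/Q|$, which is needed for up-down paths.

In rank one everything is explicit. For $0<a,x,y<N$, let $F_a(x,y)=1$ if

$$x+y+a\text{ is odd}\qquad\text{and}\qquad|x-y|<a<x+y<2N-a,$$

and let $F_a(x,y)=0$ otherwise. This is the matrix (5.1) for the $a$ steps $a-1,a-3,\dots,1-a$. The preceding remark gives the following law.

**Corollary 10.** *Let $0<a<N$ and $ab\equiv1\pmod{2N}$. Define $x^*\in[1,N-1]$ and $\varepsilon(x)=\pm1$ by $bx\equiv\varepsilon(x)x^*\pmod{2N}$. Then*

$$F_a^{-n}(x,y)=\varepsilon(1)^n\,\varepsilon(x)\,\varepsilon(y)\,F_{1^*}^{\,n}(x^*,y^*).$$

*Examples.* (1) Take $a=3$, $N=2k+2$ and even $x,y$ in Corollary 10. This gives Motzkin paths on $k$ heights, under the condition $3\nmid k+1$ that occurs in [6, 16].

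(2) Take $R=B_k$, with $m_\alpha=2$ for short roots and $m_\alpha=1$ for long roots. Then $R'=C_k$, and $\chi_\lambda$ is the spin character, with weights $(\pm\frac12,\dots,\pm\frac12)$. The coordinates of $2x$ are $k$ distinct heights of equal parity in $[1,N-1]$. Our walks are therefore families of $k$ non-intersecting up-down paths, and $N$ must be odd. This is the situation of [6, Section 7].

(3) Take $R=A_2$ and $m_\alpha=2$. The walks take place in a triangle, and the steps are the weights of the adjoint representation. For odd $N\ge5$, walks of negative length are counted by walks for the weight $\mu=\frac{N-3}2\rho$, and $\eta=-1$.

## 6. A second classification theorem

In this section we show that Theorem 9 accounts for all irreducible characters with a reciprocity law. The necessary condition uses only integrality, so it applies to any notion of combinatorial interpretation.

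**Theorem 11.** *For a dominant weight $\lambda$, the following are equivalent.*

1. *$T_{\lambda,N}$ has an inverse with integer entries for infinitely many $N$.*
2. *$T_{\lambda,N}$ obeys a reciprocity law for infinitely many $N$.*
3. *$\lambda$ is a Steinberg weight.*

*If these conditions hold and $N$ is large, then $T_{\lambda,N}$ obeys a reciprocity law when $N$ is prime to all $m_\alpha$, and it is singular otherwise.*

The only minuscule Steinberg weight is the spin weight of $B_k$, where $B_1=A_1$ is included. So the non-intersecting paths of [6] are the only minuscule walks with a reciprocity law in infinitely many alcoves.

Call an element of $\mathbb Z[\Lambda]$ *cyclotomic* if it is $\pm e^\gamma$ times a product of cyclotomic polynomials evaluated at non-constant monomials. We show that (1) makes $\chi_\lambda$ cyclotomic, and then determine the cyclotomic characters.

We need the following consequence of (5.3). Let $t:\Lambda/NQ\to\mathbb C^*$ be a homomorphism, extended to the group ring, with $t(\alpha)\ne1$ for all roots $\alpha$. Then $t(A_\rho)\neq0$, so the vector $(t(A_x))_{x\in\mathcal A_N}$ is non-zero, and

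$$t(\chi_\lambda)\text{ is an eigenvalue of }T_{\lambda,N}. \tag{6.1}$$

**Proposition 12.** *If $\det T_{\lambda,N}=\pm1$ for infinitely many $N$, then $\chi_\lambda$ is cyclotomic.*

*Proof.* Let $\mathcal M(f)$ be the Mahler measure of a Laurent polynomial $f$, that is, the geometric mean of $|f|$ on the unit torus. Let $\nu:\Lambda\to\mathbb Z$ be a linear form vanishing on no root, and put $f(z)=\sum_\gamma c_\gamma z^{\nu(\gamma)}$. We claim that $\mathcal M(f)=1$. This one-variable step is close to a theorem of Kaminski [17].

Let $N$ be one of the given integers, and let $\zeta$ be an $N$-th root of unity of order greater than $\max_\alpha|\nu(\alpha)|$. By (6.1), $f(\zeta)$ is an eigenvalue of a unimodular integer matrix, and hence an algebraic unit.

Suppose that $f$ has an irreducible factor $G(z)=G_0\prod_i(z-\beta_i)\in\mathbb Z[z]$ which, up to sign, is neither $z$ nor a cyclotomic polynomial. Then $G(\zeta)$ is a unit too, so its norm is $\pm1$. Only finitely many roots of unity have been excluded. Consequently, the integers

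$$E_N=G_0^N\prod_i(\beta_i^N-1)=\pm\prod_{\zeta^N=1}G(\zeta)$$

are bounded along the given $N$.

The sequence $(E_N)_{N\geq1}$ satisfies a linear recurrence. By the Skolem–Mahler–Lech theorem [19], such a sequence, if it takes a value infinitely often, takes it on an infinite arithmetic progression.

No $\beta_i$ is a root of unity. So, for each $\beta_i$ of modulus $1$, the powers $\beta_i^N$ are equidistributed on the unit circle along this progression. For a small $\delta>0$, there are then infinitely many $N$ in the progression for which all these powers satisfy $|\beta_i^N-1|\ge\delta$. For these $N$, the number $|E_N|$ is at least a positive constant times $\mathcal M(G)^N$, since $\mathcal M(G)=|G_0|\prod_i\max(1,|\beta_i|)$. Thus $\mathcal M(G)=1$, contrary to Kronecker's theorem. This proves the claim.

By Lawton's theorem [18], $\mathcal M(f)$ tends to $\mathcal M(\chi_\lambda)$ when the length of the shortest non-zero vector in $\ker\nu$ tends to infinity. (In rank one the two measures are equal.) Hence $\mathcal M(\chi_\lambda)=1$. By Boyd's theorem [4], an integer Laurent polynomial of Mahler measure $1$ is cyclotomic. ∎

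The next proposition is closely related to Rajan's theorem [21] on the factorisation of characters, which requires an extra hypothesis in types $F_4$ and $G_2$. We give a direct proof for all types. Its second half is a converse of the denominator formula; compare Aoki and Kawanoue [2].

**Proposition 13.** *If $\chi_\lambda$ is cyclotomic, then $\lambda$ is a Steinberg weight.*

*Proof.* Put $x=\lambda+\rho$ and $x_i=\langle x,\alpha_i^\vee\rangle$. The element $A_x=\chi_\lambda A_\rho$ is cyclotomic too. We can therefore write

$$A_x=\pm e^\gamma\prod_\beta f_\beta(e^\beta),$$

where the $\beta$ are pairwise non-parallel primitive vectors, and each $f_\beta$ is a non-constant polynomial with extreme coefficients $\pm1$. So the Newton polytope of $A_x$ is a Minkowski sum of segments. Its edge directions are exactly the $\beta$, and the terms on any edge parallel to $\beta$ add up to $f_\beta(e^\beta)$ times a signed monomial.

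On the other hand, the exponents of $A_x$ are the vertices of the convex hull of $Wx$. The edges join $wx$ to $wx-x_iw\alpha_i$, and the terms on such an edge add up to $\pm e^{wx}(1-e^{-x_iw\alpha_i})$. Comparing the two descriptions, we see that $m_{w\alpha_i}=x_i$ defines a $W$-invariant function on $R$, and that

$$\sum_{w\in W}\operatorname{sgn}(w)e^{wx-x}=\prod_{\alpha>0}(1-e^{-m_\alpha\alpha}). \tag{6.2}$$

If $m$ is constant, we are done. Otherwise, let $\alpha$ and $\beta$ be adjacent simple roots, with $\alpha$ short and $\beta$ long. Put $s=m_\alpha$, $l=m_\beta$, $y=e^{-\alpha}$ and $u=e^{-\beta}$. We have $s\ne l$, and we must show that $s=Dl$.

In (6.2), set $e^{-\alpha_i}=0$ for all other simple roots. On the left there remains the sum over the dihedral group generated by the reflections $\sigma_\alpha,\sigma_\beta$. The terms for $1,\sigma_\alpha$ have degree $0$ in $u$, and those for $\sigma_\beta,\sigma_\alpha\sigma_\beta$ have degree $l$. The term for $\sigma_\beta\sigma_\alpha$ has degree $l+s$. All remaining elements lie above this one in the Bruhat order, so their terms have at least that degree. The coefficient of $u^s$ on the left is therefore zero.

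On the right there remains

$$(1-y^s)\,\Pi\,\prod_{i=1}^{D-1}(1-u^sy^{is}),$$

where $\Pi$ is the product over the long roots. With $U=u^l$ and $Y=y^{Dl}$, it equals

$$\Pi=\begin{cases}(1-U)(1-UY)=1-U(1+Y)+U^2Y,& D=2,\\ (1-U)(1-UY)(1-U^2Y)=1-U(1+Y)+U^3Y(1+Y)-U^4Y^2,& D=3.\end{cases}$$

It follows that the coefficient of $u^s$ in $\Pi$ is $y^s+\dots+y^{(D-1)s}$. The only positive power of $U$ that occurs in $\Pi$ with a plus sign is $U^D$. Hence $s=Dl$. ∎

*Proof of Theorem 11.* Theorem 9 shows that (3) implies (2), which implies (1). Propositions 12 and 13 show that (1) implies (3).

For the last assertion, suppose that a prime $\ell$ divides both $N$ and some $m_{\alpha_i}$. Define a rational linear form $\nu$ by $\nu(\alpha_i)=N/\ell$ and $\nu(\alpha_j)=1$ for $j\ne i$. Put $t(\gamma)=\exp(2\pi\sqrt{-1}\,\nu(\gamma)/N)$. Then $t$ is trivial on $NQ$, and $t(\alpha_i)$ has order $\ell$.

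For large $N$, the number $N/\ell$ exceeds the height of every root. Then $\nu(\alpha)$ is not divisible by $N/\ell$ for any positive root $\alpha\neq\alpha_i$, so (6.1) applies. The factor $1-e^{-m_{\alpha_i}\alpha_i}$ of $A_{\rho'}$ vanishes at $t$. Thus $t(\chi_\lambda)=0$, and $T_{\lambda,N}$ is singular. ∎

## 7. Comments and open questions

(1) Every law above has a weighted form, like those in [6, Section 9]. Give each height, or each point of the alcove, its own variable, and let $V$ be the diagonal matrix of these variables. Then $(TV)^{-1}=V^{-1}T^{-1}$ has the sign pattern (2.1). So the weighted numbers at negative length are, up to sign, the generating functions of the reciprocal walks in the inverted variables.

(2) Every law also has a determinantal form. Since $\det T=\pm1$, Jacobi's theorem identifies each minor of $T^n$, up to sign, with a complementary minor of $T^{-n}$. For planar networks this is the argument of [14]. It would be interesting to know whether Propp's reciprocity for domino tilings [20] can also be obtained from a symmetry like (5.4).

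(3) Theorem 11 needs a law in only infinitely many alcoves, whereas Theorem 4 needs one in all large admissible strips. Lemma 6 does not survive the weaker assumption. Take $p=1$ and

$$P(z)=(1+2z+2z^2+z^3)(1+2z^2).$$

The even part of $1/P(z)$ is $1/(1-z^6)$, so $\det T_k=1$ whenever $6\mid k$, by (4.1). We do not know whether a step set outside the list in Theorem 5 can obey a reciprocity law for infinitely many $k$.

(4) In type $A$, the walks on both sides of (5.2) are chains of puzzles. Can the two transfer matrices be shown to be inverse to each other, up to signs, by a sign-reversing involution?
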